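# Generalized Einstein Tensors with Third–Order Trace

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Lovelock tensor splits, as the Einstein tensor does, into a generalized Ricci tensor and a generalized curvature scalar related by Farhoudi's generalized trace. Whether other field equations split in this way is decided by their trace, and the theories whose trace contains at most two derivatives of the metric were recently classified. We treat the next order. In three and four dimensions we find every polynomial Lagrangian, with any number of covariant derivatives, whose traced field equations contain at most three derivatives of the metric. This also gives all polynomial third–order Lagrangians with the Einstein splitting. In arbitrary dimension we classify the traces under a separation condition, which we prove to be automatic in four dimensions. An exceptional density of degree $D/2+1$ appears in every even dimension $D$. Finally, we apply the method to Lagrangians without derivatives of the curvature. In four dimensions only two cubic terms can be added to the known ones.

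PACS numbers: 04.20.−q; 04.50.+h

*Keywords*: Higher Order Gravity; Lovelock Tensor; Generalized Trace; Conformal Variation.

## 1 Introduction

Lagrangians that are non–linear in the curvature are almost as old as general relativity, and they reappear in renormalization and in the low energy limit of string theory. Their field equations are generically of fourth or higher order, the Lovelock theories [1] being the exception. One way to organize the others is to ask how much of the structure of Einstein's equations they retain.

Farhoudi [2] singled out one such structure. For a scalar Lagrangian $L$ in $D\ge3$ dimensions, put
$$
\delta\!\int\! L\sqrt{|g|}=\int\! E_{ab}\,\delta g^{ab}\sqrt{|g|},\qquad E_{ab}=\mathcal R_{ab}-\tfrac12g_{ab}L,\qquad T=g^{ab}E_{ab}. \tag{1.1}
$$
A scalar has homogeneity degree number (HDN) $k$ if it is multiplied by $\lambda^k$ when $g^{ab}$ is multiplied by a constant $\lambda$. If $L=\sum_{k>0}L_k$ is a sum of such terms, the generalized trace is ${\rm Trace}\,\mathcal R_{ab}=\sum_k k^{-1}g^{ab}\mathcal R^{(k)}_{ab}$. The central observation of [2] is that the Lovelock Lagrangian obeys ${\rm Trace}\,\mathcal R_{ab}=L$. Equivalently,
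$$
T=\sum_k\left(k-\tfrac D2\right)L_k . \tag{1.2}
$$
When (1.2) holds, with a constant term allowed, we say that $L$ has the *Einstein form* and that $E_{ab}$ is a generalized Einstein tensor. One may also move multiples of the metric between the two parts of $E_{ab}$ [2,3]. For $2k\ne D$ the scalar part is then forced to be $T_k/(k-D/2)$, so in either version the object to understand is $T$.

By the *order* of a tensor we mean the highest derivative of the metric in it, and "third order" will mean at most third. New massive gravity [4] and cubic quasi–topological gravity [5] have second–order traces. Oliva and Ray [6] classified the six–derivative Lagrangians with traces of second or third order, and conjectured the answer at every degree for second order. Murcia [7] has proved their conjecture and classified all second–order traces. They consist of Lovelock scalars, functions of the Weyl tensor, and one more density in each odd dimension.

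For third–order traces we know of no classification beyond six derivatives. Even for three–dimensional Lagrangians built from the Ricci tensor, the expected answer was left unproved in [8]. Fox, Navarro Garmendia and Navarro Garmendia [9] have settled the much more restrictive problem in which the whole of $E_{ab}$ is of third order.

Here we solve the third–order problem at all degrees in three and four dimensions (Theorem 5). In higher dimensions we solve it under a separation condition that every second–order trace satisfies (Theorem 4). That condition can fail in high dimensions, and we do not classify the traces for which it does.

Section 2 reduces the problem to one linear equation. Section 3 treats arbitrary dimensions, and Section 4 gives the complete lists in three and four dimensions, with some discussion. The last section applies the method to Lagrangians without derivatives of the curvature.

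## 2 Generalized Trace and Conformal Variations

The signature is arbitrary. A *scalar* is a smooth function of the metric and finitely many of its derivatives, covariant under orientation–preserving diffeomorphisms. Parity–odd terms are therefore included. It is *polynomial* if it is a finite sum of complete contractions of the curvature and its covariant derivatives. We write
$$
R_{abcd}=W_{abcd}+g_{ac}P_{bd}+g_{bd}P_{ac}-g_{ad}P_{bc}-g_{bc}P_{ad},\qquad C_{abc}=\nabla_aP_{bc}-\nabla_bP_{ac},
$$
where $W$, $P$ and $C$ are the Weyl, Schouten and Cotton tensors. Then $\nabla^cW_{abcd}=(D-3)C_{abd}$. The elementary symmetric functions of $P$ are $\sigma_k$, and $J=\sigma_1$ is a multiple of the curvature scalar. The letter $R$ denotes the Riemann tensor.

Let $\delta_u$ be the variation $\delta g_{ab}=2ug_{ab}$. For a scalar $F$ write $\delta_uF=u\,\delta_1F+\Lambda_Fu$, so that $\Lambda_F1=0$. Following [10], we call $F$ *conformally variational* if $\Lambda_F$ is formally self–adjoint for every metric. The next facts are known [10], and the first is also the starting point of [7].

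**Proposition 1.** *The trace $T$ of any Lagrangian is conformally variational. Every conformally variational polynomial has the Einstein form. If $2k\ne D$, then $L_k$ differs from $T_k/(k-D/2)$ by a divergence.*

*Proof.* The conformal variation of the action is $-2\int uT\sqrt{|g|}$. Two such variations commute, which is the first statement. Integration by parts gives
$$
T=-\tfrac12\left(\delta_1L+DL+\Lambda_L^*1\right). \tag{2.1}
$$
Here $\delta_1L_k=-2kL_k$, and $\Lambda_L^*1$ is a divergence that vanishes if $\Lambda_L$ is self–adjoint. □

At a point, a third–order scalar is a function of four independent tensors: $W$, $P$, $S_{abc}=\nabla_{(a}P_{bc)}$ and $X$. Here $X$ is $\nabla W$ for $D\ge4$ and $C$ for $D=3$. At a point where $u=0$, put $\upsilon=du$. Then $\delta W=0$, $\delta P=-\nabla\nabla u$, and $\delta S=-\nabla\nabla\nabla u$ up to lower terms. The variation of $X$ defines commuting derivations $K_\upsilon=\upsilon_aK^a$, which annihilate $W$ and $P$:
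$$
K_\upsilon C_{abd}=\upsilon^cW_{abcd},\qquad K_\upsilon\nabla_eW=-2\upsilon_eW+\upsilon^fM_{ef}W . \tag{2.2}
$$
The rotation generator is $(M_{ef}W)_{abcd}=g_{ea}W_{fbcd}-g_{fa}W_{ebcd}+\cdots$, summed over the four slots. A scalar $I(W,X)$ with $K^aI=0$ will be called a *conformal invariant*.

We test identities on the curvature tensors
$$
[\eta,h]_{abcd}=\eta_a\eta_ch_{bd}+\eta_b\eta_dh_{ac}-\eta_a\eta_dh_{bc}-\eta_b\eta_ch_{ad},
$$
as is usual for theorems of Lovelock type [9,11]. Adding $-2h_{ab}(\eta\cdot x)^m/m!$ to the metric changes $\nabla^{m-2}R$ at the origin by $\eta^{\otimes(m-2)}\otimes[\eta,h]$ and leaves the lower derivatives alone. These changes span all possible ones, and $h=vv$ suffices.

Let $\partial_{\eta,h}$ be the derivative with respect to $R$ along $[\eta,h]$, and $\partial'_{\eta,h}$ the derivative with respect to $\nabla R$ along $\eta\otimes[\eta,h]$. Note that $[\eta,vv]=(\eta\wedge v)^{\otimes2}$. Also, $\partial_{\eta,g}$ moves only $P$, along $\eta\eta$, and $\partial'_{\eta,g}$ moves only $S$.

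**Proposition 2.** *A third–order scalar $T$ is conformally variational if and only if it is independent of $S$ and*
$$
\nabla_bA^{ab}+K^aT=0,\qquad A^{ab}\equiv\partial T/\partial P_{ab}. \tag{2.3}
$$
*In that case*
$$
\eta_b\,\partial'_{\eta,h}A^{ab}=0,\qquad \eta_b\,\partial_{\eta,g}A^{ab}=0 . \tag{2.4}
$$

*Proof.* A self–adjoint operator cannot have order three, so $\partial T/\partial S=0$. Then $\Lambda_Tu=-A^{ab}\nabla_a\nabla_bu+(K^aT)\nabla_au$, which is self–adjoint exactly when (2.3) holds.

The perturbation above with $m=4$ leaves $K^aT$ unchanged at the origin, which gives the first relation in (2.4). The one with $m=3$ and $h=g$ fixes $W$, $P$, $X$ and $\nabla X$ there, and changes $\nabla P$ by $\eta\eta\eta$. This gives the second. □

We also need two classical facts of invariant theory [12].

**Lemma 3.** *(a) A polynomial in vectors $w,x_1,\dots,x_r$ that is unchanged by all the shears $x_i\to x_i+tw$ is a polynomial in the components of the products $w\wedge x_{i_1}\wedge\dots\wedge x_{i_j}$, $j\ge0$. In particular, if $r=1$ and the polynomial is non–zero and bihomogeneous, its degree in $x_1$ does not exceed its degree in $w$.*

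*(b) A polynomial of degree two in each of $x_1,\dots,x_m$ that is unchanged by $x_1\to x_1+tx_j$ for all $j>1$ is a quadratic form in $x_1\wedge\dots\wedge x_m$.*

*Proof.* (a) Let $GL_{r+1}$ mix the vectors. The shears form the unipotent radical of a parabolic subgroup. Their invariants are therefore spanned by the $GL_r$–translates of the highest weight vectors, and these are polynomials in $w$, $w\wedge x_1$, $w\wedge x_1\wedge x_2,\dots$.

(b) For the $SL_2$ acting on $(x_1,x_j)$ the polynomial is an extreme vector of weight zero, so it is invariant. These groups generate $SL_m$, whose invariants are the polynomials in $x_1\wedge\dots\wedge x_m$. □

## 3 Third–Order Traces in Arbitrary Dimensions

The tensor $A^{ab}$ is the principal symbol of the trace equation, regarded as an equation for the conformal factor. We call $T(W,P,X)$ *separated* if $A^{ab}$ does not depend on $X$.

We use double forms [13]. The symbols $\theta^a$ anticommute among themselves, as do the $\bar\theta^a$, and the two sets commute. A symmetric tensor $Q$ is identified with $Q_{ab}\theta^a\bar\theta^b$, and
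$$
R=\tfrac14R_{abcd}\theta^a\theta^b\bar\theta^c\bar\theta^d=W+gP,\qquad C=\tfrac12C_{abc}\theta^a\theta^b\bar\theta^c .
$$
A bar exchanges the two sets. With $d=\theta^a\nabla_a$ we have $dR=0$, $dP=C$ and $dW=gC$. The full contraction is $\langle\theta^{a_1}\cdots\theta^{a_q}\bar\theta^{b_1}\cdots\bar\theta^{b_q}\rangle=\det(g^{a_ib_j})$, and $\langle g\omega\rangle=(D-q)\langle\omega\rangle$ for $\omega$ of bidegree $(q,q)$.

Put $R_t=W+tgP$ and
$$
N_k=\int_0^1\langle R_t^{k-1}P\rangle\,dt,\qquad\text{so that}\qquad \langle R^k\rangle=\langle W^k\rangle+k(D-2k+1)N_k . \tag{3.1}
$$
For $2k\le D$, $N_k$ is thus a multiple of the Lovelock scalar up to a Weyl invariant. For $D=2k-1$ it is the density of Oliva and Ray [5]. In particular $N_2=(D-2)\sigma_2$.

Their construction stops short of $D=2k-2$, and there we find a third–order density. For $D=2p+2$, set $G^{ab}=\langle\theta^a\bar\theta^bW^p\rangle$ and
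$$
\Sigma_D=\int_0^1(1-t)\langle R_t^pP^2\rangle\,dt-\frac p2\langle W^{p-1}C\bar C\rangle-\frac{W^{abcd}G_{bd}P_{ac}-C^{abd}\nabla_aG_{bd}}{4p-2}. \tag{3.2}
$$
It has HDN $D/2+1$ and equals $(p!)^2\sigma_{D/2+1}$ on conformally flat metrics.

**Theorem 4.** *The separated conformally variational scalars of third order are exactly*
$$
T=\sum_{2\le k\le(D+1)/2}c_kN_k+c\,\Sigma_D+H^{ab}P_{ab}+Y,\qquad K^aY=-\nabla_bH^{ab}. \tag{3.3}
$$
*Here $c_k$ and $c$ are constants, with $\Sigma_D$ present only for even $D$. The symmetric tensor $H$ depends on $W$ alone, and $Y=Y(W,X)$.*

*Proof.* We first check (2.3) for each term. For $H^{ab}P_{ab}+Y$ it is the stated condition. For $N_k$, expanding in $t$ gives $A^{ab}=\langle\theta^a\bar\theta^bR^{k-1}\rangle$, which is divergence–free.

The first term of (3.2) has $A^{ab}=\langle\theta^a\bar\theta^b\Omega\rangle$ with $\Omega=\int_0^1R_t^pP\,dt$. Since $dR_t=(1-t)gC$ and $CP=-PC$,
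$$
d(R_t^pP)=\frac{d}{dt}\left[(t-1)R_t^p\right]C,\qquad\text{hence}\qquad d\Omega=W^pC .
$$
Let $\iota=\upsilon^a\partial/\partial\theta^a$ and $\bar\upsilon=\upsilon_a\bar\theta^a$. Expansion of the determinant gives $\langle\bar\upsilon\omega\rangle=\langle\iota\omega\rangle$, and (2.2) gives $K_\upsilon\bar C=\iota W$. Therefore
$$
\upsilon_b\nabla_aA^{ab}=\langle\iota(W^p)C\rangle+\langle W^p\iota C\rangle=\frac p2K_\upsilon\langle W^{p-1}C\bar C\rangle+\upsilon^aC_{abc}G^{bc}. \tag{3.4}
$$
The tensor $G_{bd}$ has conformal weight $2-2p$. So $K_\upsilon\nabla_aG_{bd}$ equals $-2p\,\upsilon_aG_{bd}-\upsilon_bG_{ad}-\upsilon_dG_{ab}$, plus terms containing $g_{ab}$ or $g_{ad}$. As $C$ is trace–free,
$$
K_\upsilon(C^{abd}\nabla_aG_{bd})=\upsilon_cW^{abcd}\nabla_aG_{bd}+(1-2p)\,\upsilon^aC_{abc}G^{bc},
$$
$$
\upsilon_c\nabla_a(W^{abcd}G_{bd})=\upsilon_cW^{abcd}\nabla_aG_{bd}+(D-3)\,\upsilon^aC_{abc}G^{bc}.
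$$
The second line exceeds the first by $(4p-2)\upsilon^aC_{abc}G^{bc}$. Together with (3.4), this proves (2.3) for $\Sigma_D$.

Conversely, let $T$ be a separated solution of (2.3). Write $\partial_Q$ for the derivative in $P$ along $Q$. The Hessian $B(Q,Q')=\partial_Q\partial_{Q'}T$ depends only on $R$. Moreover $\partial_QK^aT=K^a(A^{bc}Q_{bc})=0$, so differentiating (2.3) in $P$ gives
$$
\eta_b\,\partial_{\eta,h}\partial_QA^{ab}=0 . \tag{3.5}
$$
For any $r\ge0$ consider
$$
\Phi=\partial_{\eta_1,v_1v_1}\cdots\partial_{\eta_r,v_rv_r}B(\xi\xi,\zeta\zeta).
$$
It has degree two in each of its $2r+2$ vectors. As a quadratic form in $\xi$, its kernel contains $\zeta$ by (2.4). The kernel also contains every $\eta_i$ and $v_i$, by (3.5) and $[\eta,vv]=[v,\eta\eta]$. By Lemma 3(b), $\Phi$ is a quadratic form in the exterior product of all the vectors. It vanishes if $2r+2>D$, so $B$ is a polynomial in $R$.

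At $R=0$, $\Phi$ is invariant under rotations. The complexified rotation group is transitive on orthonormal lists of a given length, up to the sign of one vector. Hence $\Phi$ is a multiple of the Gram determinant. The expression $\langle R^rQQ'\rangle$ yields $r!$ times that determinant, and so
$$
B(Q,Q')=\sum_{2r+2\le D}b_r\langle R^rQQ'\rangle
$$
with constant $b_r$. The Hessian of $N_{r+2}$ is $(r+1)(D-2r-2)\langle R^rQQ'\rangle$, and that of $\Sigma_D$ is $\langle R^pQQ'\rangle$. Subtracting multiples of these leaves a separated solution that is affine in $P$, as claimed. □

The condition on $Y$ can be solved for every $H$ wherever $w=W_{abcd}W^{abcd}\neq0$. Put $\phi_a=-\nabla_aw/4w$, so that $K_\upsilon\phi_a=\upsilon_a$. The tensor
$$
\Theta^{ab}\equiv K^a\nabla_cH^{bc}=\delta_1H^{ab}+(D+2)H^{ab}-g^{ab}H^c{}_c
$$
is symmetric and depends only on $W$. The general solution is therefore
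$$
Y=-\phi_a\nabla_bH^{ab}+\tfrac12\Theta^{ab}\phi_a\phi_b+I, \tag{3.6}
$$
where the conformal invariant $I$ is an arbitrary scalar function of $W$ and $X-K_\phi X$. The first two terms are polynomial if $H$ is $w^2$ times a polynomial.

By Proposition 1, every polynomial in (3.3) is a Lagrangian of Einstein form with a third–order trace. For example, the Lagrangian $\Sigma_D$ has $T=\Sigma_D$.

## 4 Three and Four Dimensions and Discussions

In four dimensions $G^{ab}=0$, and (3.2) becomes
$$
\Sigma_4=\sigma_3+\tfrac12W^{abcd}P_{ac}P_{bd}-\tfrac14C_{abc}C^{abc}. \tag{4.1}
$$
Define $Z_e=\tfrac14(\nabla_eW+M_{ef}\nabla^fW)$. For an invariant polynomial $f(W)$ of degree $n\ge2$, with differential $f'$ and Hessian $f''$, put
$$
\Xi[f]=fJ-\frac1n\left[f''(\nabla_eW,Z^e)+\frac{n-2}{n-1}\,f''(Z_e,Z^e)\right]. \tag{4.2}
$$
In three dimensions let $C^{ab}=\tfrac12\epsilon^{acd}C_{cd}{}^b$ be the Cotton–York tensor.

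**Theorem 5.** *Let $L$ be a polynomial Lagrangian with any number of covariant derivatives. Its traced field equations are of third order if and only if, up to a divergence,*
$$
L=I+c_1J+c_2\sigma_2+c_3\,C^{ab}P_{ab}\qquad(D=3), \tag{4.3}
$$
$$
L=I+c_1J+c_2\sigma_2+c_3\Sigma_4+\sum_{n\ge2}\Xi[f_n]\qquad(D=4). \tag{4.4}
$$
*The $c_i$ are constants, and the $f_n$ are arbitrary Weyl invariants of degree $n$, finitely many of them non–zero. For $D=3$, $I$ is any invariant polynomial in $C^{ab}$. For $D=4$, $I$ is a constant plus any linear combination of complete contractions of products of the tensors*
$$
W\wedge Z_{e_1}\wedge\dots\wedge Z_{e_j},\qquad 0\le j\le4, \tag{4.5}
$$
*the exterior product being taken in the ten–dimensional space of Weyl tensors.*

*A polynomial Lagrangian of third order has the Einstein form if and only if it equals (4.3) or (4.4), with no divergence added.*

*Proof.* We first show that these expressions are all the conformally variational polynomials of third order.

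*Three dimensions.* Here $K^a=0$, so (2.3) says that $A^{ab}$ is divergence–free. Every symmetric divergence–free tensor of third order in three dimensions is a constant combination of the metric, the Einstein tensor and $C^{ab}$ [9, Theorem A]. Integration in $P$ gives (4.3).

*Separation in four dimensions.* Let $T$ be any smooth solution of (2.3), and consider
$$
\Phi(\xi)=\xi_a\xi_b\,\partial'_{\eta_1,v_1v_1}\partial'_{\eta_2,v_2v_2}A^{ab}.
$$
It has degree three in each $\eta_i$ and degree two in each $v_i$, and it is unchanged by $v_i\to v_i+t\eta_i$. By (2.4), $\eta_1$ and $\eta_2$ lie in the kernel of this quadratic form.

It follows that $\Phi(v_1)$ is unchanged by $v_1\to v_1+t\eta_1$. Its degree in $v_1$ is four, so it vanishes by Lemma 3(a). Thus $\Phi$ vanishes on the span of $\eta_1,\eta_2,v_1$, and likewise on that of $\eta_1,\eta_2,v_2$. It is therefore divisible by two distinct irreducible determinants. Lemma 3(a), applied to the quotient, gives
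$$
\Phi=\epsilon(\xi,\eta_1,\eta_2,v_1)\,\epsilon(\xi,\eta_1,\eta_2,v_2)\,\beta(\eta_1\wedge v_1,\eta_2\wedge v_2)
$$
with $\beta$ bilinear.

Since $A$ is independent of $S$, replacing $v_1v_1$ by $g$ gives zero. Hence $\beta(\eta_1\wedge\nu,\eta_2\wedge v_2)=0$, where $\nu=\epsilon(\xi,\eta_1,\eta_2,\cdot)$ is an arbitrary vector orthogonal to $\eta_1$ and $\eta_2$. For fixed non–null $\eta_2$, the bivectors $\eta_1\wedge\nu$ so obtained span all bivectors. So $\beta=0$, and $A$ is affine in $X$.

Reversing all four axes preserves the orientation, fixes $W$, $P$ and $A$, and reverses $X$. The linear term therefore vanishes too. Thus $T$ is separated and has the form (3.3).

*The tensor $H$.* Now let $T$ be polynomial, and complexify. Trace–free symmetric tensors form the space $\Lambda^+\otimes\Lambda^-$, where $\Lambda^\pm$ are the self–dual and anti–self–dual bivectors. The self–dual part of a generic $W$ is diagonal in an orthonormal basis of $\Lambda^+$. The diagonal rotations of $\Lambda^+$ fix $W$, act trivially on $\Lambda^-$, and have no common fixed vector in $\Lambda^+$. Hence $H^{ab}=f(W)g^{ab}$. The constant part of $f$ gives $c_1J$, and $f$ has no linear part.

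*A particular solution.* The 60 components of $\nabla R$ consist of 20 for $S$ and 40 for $\nabla W$. So $\nabla W$ is an unconstrained element of the space of covectors times Weyl tensors, whose spin content is $(\frac52,\frac12)+(\frac32,\frac12)$ and the mirror image. Let $\kappa(U)_e=-2U_e+M_{ef}U^f$ on this space. By (2.2), $K_\upsilon\nabla W=\kappa(\upsilon\otimes W)$.

On $\upsilon\otimes(\upsilon\wedge m)^{\otimes2}$, with $\upsilon$ and $m$ null and orthogonal, $\kappa$ equals $-4$. It multiplies the trace $g^{ec}(U_e)_{abcd}$ by $D-3=1$. These are its only eigenvalues, so $\kappa^{-1}=(\kappa+3)/4$. This means $Z=\kappa^{-1}\nabla W$, that is,
$$
K_\upsilon Z_e=\upsilon_eW,\qquad \nabla_eW=-2Z_e+M_{ef}Z^f . \tag{4.6}
$$
For $f$ of degree $n$, homogeneity gives $f''(W,U)=(n-1)f'(U)$. Invariance gives $f''(M_{ef}W,U)=-f'(M_{ef}U)$. With (2.2) and (4.6) we obtain
$$
K_\upsilon f''(\nabla_eW,Z^e)=\upsilon^e\left[n\nabla_ef-2(n-2)f'(Z_e)\right],\qquad K_\upsilon f''(Z_e,Z^e)=2(n-1)\,\upsilon^ef'(Z_e).
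$$
Thus $K^a(\Xi[f]-fJ)=-\nabla^af$, as (3.3) requires.

*The conformal invariants.* What remains is a polynomial in $W$ and $Z_e$ that is unchanged by $Z_e\to Z_e+\upsilon_eW$. By Lemma 3(a) it is a polynomial in the components of (4.5). Being invariant under rotations, it is a combination of their complete contractions with $g$ and $\epsilon$, by Weyl's theorem [12]. This proves (4.4) for conformally variational polynomials.

*From traces to Lagrangians.* Constant rescalings of the metric separate the homogeneous parts, so $T$ is of third order exactly when every $T_k$ is. For $2k\ne D$, Proposition 1 shows that $L_k$ equals, up to a divergence, the listed scalar $T_k/(k-D/2)$. Equality is exact if $L_k$ has the Einstein form.

It remains to treat $2k=D$. In three dimensions there is no non–zero scalar linear in $\nabla R$. In four dimensions $L_2$ is a combination of $\sigma_2$, two quadratic Weyl invariants, $J^2$ and the divergence $\Box J$. Only $J^2$ contributes to the trace, and its contribution $\Box J$ is of fourth order. It must therefore be absent. The term $\Box J$ is itself excluded when $L$ is of third order.

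Conversely, every listed scalar has the Einstein form by Proposition 1, and so has a third–order trace. □

In four dimensions, a polynomial theory with a second–order trace contains only the Einstein term, the Gauss–Bonnet term and Weyl invariants [7]. At third order, every coupling $f(W)J$ becomes possible. Each has the completion (4.2), which is unique up to a conformal invariant. The term $\Sigma_4$ is the only further possibility at any degree. The six–derivative, parity–even members of (4.3) and (4.4) are covered by [6].

The restriction to polynomials was not used in the first two steps of the proof. For an arbitrary smooth Lagrangian, a third–order trace thus has the form (4.3), with $I$ smooth, when $D=3$. It has the form (3.3) when $D=4$. The trace determines the action up to a conformally invariant one.

Separation does not hold in all dimensions. Let $D\ge8$, let $\pi$ be the first Pontryagin four–form written in the $\theta^a$, and take $L=\langle R^2\pi\bar\pi\rangle$. The form $\pi$ is closed and depends only on $W$. With $\bar d=\bar\theta^a\nabla_a$, equation (2.1) gives
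$$
T=\pm\langle gR\,\bar d\pi\,d\bar\pi\rangle+\text{terms of second order}.
$$
This is of third order. The part of $A^a{}_a$ that depends on $X$ is $\pm(D-5)(D-6)(D-7)\langle\bar d\pi\,d\bar\pi\rangle$. In an orthonormal frame, with $e_{ij}=e_i\wedge e_j$, choose
$$
R=\sum_{i=1,2}(e_{i3}\odot e_{45}+e_{i4}\odot e_{35}),\qquad \nabla R=\sum_{i=1,2}e_i\otimes e_{i3}\otimes e_{i3}.
$$
Then $\bar d\pi$ is a non–zero multiple of $(\pm\theta^1\bar\theta^1\pm\theta^2\bar\theta^2)\theta^3\theta^4\theta^5$, and $\langle\bar d\pi\,d\bar\pi\rangle\ne0$. The classification of non–separated traces for $D\geq5$ remains open.

## 5 Lagrangians without Derivatives of the Curvature

Let $L(W,P)$ be any smooth scalar, not necessarily polynomial. Its trace is generically of fourth order, so a third–order trace is the weakest possible reduction. In four dimensions, with $\tilde W$ the dual Weyl tensor, define
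$$
L_+=\sigma_3+\tfrac12W^{abcd}P_{ac}P_{bd}-\tfrac1{16}J\,W_{abcd}W^{abcd},\qquad
L_-=\tfrac12\tilde W^{abcd}P_{ac}P_{bd}-\tfrac1{16}J\,W_{abcd}\tilde W^{abcd}.
$$

**Theorem 6.** *In every dimension, the Lagrangians $L(W,P)$ with a third–order trace are the sums of an arbitrary scalar $F(W)$ and an element of a finite–dimensional space of polynomials. In three and four dimensions they are exactly*
$$
L=c_0+c_1J+c_2\sigma_2\quad(D=3),\qquad L=F(W)+c_1J+c_2\sigma_2+c_+L_++c_-L_-\quad(D=4).
$$

*Proof.* By (2.1), $T=\frac12\nabla_a\nabla_b(\partial L/\partial P_{ab})$ plus terms of second order. The fourth derivatives cancel exactly when
$$
\partial_{\eta,h}\,\partial_{\eta,g}L=0\qquad\text{for all }\eta,h. \tag{5.1}
$$
The $r$th derivative of $\partial_{\xi,g}L$ along $[\eta_1,h_1],\dots,[\eta_r,h_r]$ is then a quadratic form in $\xi$ that vanishes at $\eta_1,\dots,\eta_r$. It is zero for $r=D(D+1)/2$. Hence $L-L(W,0)$ is a polynomial of bounded degree, which proves the first statement. From now on we deal with polynomial identities, so we may complexify and use Euclidean notation.

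For $h=g$, (5.1) reads $\partial_{\eta,g}^2L=0$. Differentiating this in $\eta$ and using Lemma 3(b) shows that the part $L_{(m)}$ of degree $m$ in $P$ is a combination of $m\times m$ minors of $P$. The converse also holds.

It remains to take $\eta=e_0$, with $h$ trace–free and orthogonal to $e_0$. Then $[\eta,h]$ changes $P$ by $h/(D-2)$. In four dimensions it also gives
$$
\delta W_{0i0j}=\tfrac12h_{ij},\qquad\delta\tilde W_{0i0j}=0,\qquad \delta(W\cdot W)=8W_{0i0j}h_{ij},\qquad\delta(W\cdot\tilde W)=8\tilde W_{0i0j}h_{ij}. \tag{5.2}
$$
Both
$$
\partial_{\eta,g}L_+=\sigma_2(P_{ij})+W_{0i0j}P_{ij}-\tfrac1{16}W\cdot W,\qquad \partial_{\eta,g}L_-=\tilde W_{0i0j}P_{ij}-\tfrac1{16}W\cdot\tilde W
$$
are unchanged by this variation. So $L_\pm$ satisfy (5.1), as do $J$ and $\sigma_2$.

Now let $m\ge1$ be the highest degree of $L$ in $P$. By (5.1), at fixed $P$ the function $a(\eta;W)=\partial_{\eta,g}L_{(m)}$ is unchanged when the Weyl part of $[\eta,h]$ is added to $W$. We claim that in four dimensions any such polynomial, quadratic in $\eta$, is affine in $W$, with linear part $b^{ab}\tilde W_{acbd}\eta^c\eta^d$ for a constant trace–free symmetric $b$.

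Consider the linear solutions first. By (5.2), the allowed changes of $W$ have arbitrary self–dual part, and also arbitrary anti–self–dual part. A solution that vanishes on one chirality therefore vanishes on both. The solutions thus embed both in the representation $(3,1)+(2,1)+(1,1)+(2,0)$ and in its mirror image. The only common constituent is $(1,1)$, and it is given by the stated expression.

In general, then, the differential of $a$ in $W$ has this form with $b=b(W)\in\Lambda^+\otimes\Lambda^-$. Symmetry of the second differential gives $U\,b'(V)=V\,b'(U)$ for self–dual $U$ and $V$, acting on the factor $\Lambda^+$. Take $U=nn$ and $V=\ell\ell$, with independent null vectors $n,\ell\in\Lambda^+$. The two sides lie in $n\otimes\Lambda^-$ and $\ell\otimes\Lambda^-$, so both vanish. Varying $n$ gives $b'(\ell\ell)=0$, and such tensors span the self–dual ones. The other chirality is treated in the same way. So $b$ is constant, which proves the claim.

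Invariant combinations of minors with constant coefficients are multiples of $\sigma_m$. Coefficients linear in $W$ are possible only for $m=2$, because for $m=1,3,4$ the coefficient is a symmetric tensor of rank two or a scalar. The claim then selects $\tilde W$. Hence $L_{(m)}$ is a multiple of $\sigma_m$, plus a multiple of $\tilde W^{abcd}P_{ac}P_{bd}$ if $m=2$. In three dimensions it is simply a multiple of $\sigma_m$.

The case $m=D$ is impossible in both dimensions. Indeed, $L_{(D-1)}$ has no term linear in $W$, so (5.1) at $W=0$ would require $\det(P_{ij})$ to be constant along every trace–free $h_{ij}$. Subtracting the listed Lagrangians in order of decreasing degree in $P$ leaves a function of $W$. □

The three–dimensional case confirms the expectation of [8]: among Lagrangians built from the Ricci tensor, only Einstein gravity and new massive gravity, with a cosmological term, have a trace of reduced order. In four dimensions, $L_+$ belongs to the six–derivative family of [6]. Up to a Weyl invariant and a factor, $L_-$ is Lovelock's parity–odd cubic [14,9]. Theorem 6 shows that no other Lagrangian joins them, whether polynomial or not.

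## References

[1] D. Lovelock, "The Einstein tensor and its generalizations", *J. Math. Phys.* **12** (1971), 498–501.

[2] M. Farhoudi, "Lovelock tensor as generalized Einstein tensor", gr-qc/9510060.

[3] M. Farhoudi, "On higher order gravities, their analogy to GR, and dimensional dependent version of Duff's trace anomaly relation", *Gen. Rel. Grav.* **38** (2006), 1261–1284; "Third order Lagrangians, Weyl invariants & classical trace anomaly in six dimensions", arXiv:1107.1034.

[4] E. A. Bergshoeff, O. Hohm & P. K. Townsend, "Massive gravity in three dimensions", *Phys. Rev. Lett.* **102** (2009), 201301.

[5] J. Oliva & S. Ray, "A new cubic theory of gravity in five dimensions: black hole, Birkhoff's theorem and C-function", *Class. Quant. Grav.* **27** (2010), 225002.

[6] J. Oliva & S. Ray, "Classification of six derivative Lagrangians of gravity and static spherically symmetric solutions", *Phys. Rev.* **D82** (2010), 124030.

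[7] Á. J. Murcia, "All theories of gravity with second-order traced field equations", arXiv:2610.12097.

[8] P. Bueno, P. A. Cano, Q. Llorens, J. Moreno & G. van der Velde, "Aspects of three-dimensional higher-curvature gravities", arXiv:2201.07266.

[9] D. J. F. Fox, A. Navarro Garmendia & J. Navarro Garmendia, "Third-order symmetric divergence-free two-tensors of pseudo-Riemannian metrics", arXiv:2612.48221.

[10] T. P. Branson & A. R. Gover, "Variational status of a class of fully nonlinear curvature prescription problems", math/0610773; J. S. Case, Y.-J. Lin & W. Yuan, "Conformally variational Riemannian invariants", arXiv:1711.05579.

[11] I. M. Anderson & J. Pohjanpelto, "Variational principles for natural divergence-free tensors in metric field theories", arXiv:1202.5811.

[12] H. Weyl, *The Classical Groups* (Princeton University Press, 1939); K. Pommerening, "Invarianten unipotenter Gruppen", *Math. Z.* **176** (1981), 359–374.

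[13] R. S. Kulkarni, "On the Bianchi identities", *Math. Ann.* **199** (1972), 175–204.

[14] D. Lovelock, "The uniqueness of the Einstein field equations in a four-dimensional space", *Arch. Rational Mech. Anal.* **33** (1969), 54–70.
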